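\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\OO}{\mathbb O}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H_2(\mathbb O)}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Octonionic Hessian complex and Hartogs--Bochner extension]
{Short proofs of the ellipticity of the octonionic Hessian complex and of the
Hartogs--Bochner extension in two octonionic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Shi and Wang: the octonionic Hessian
complex is elliptic, and tangentially octonionic pluriharmonic data on the
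boundary of a smooth bounded domain with connected complement extend to an
octonionic pluriharmonic function. Both proofs rest on one identity between
$2\times2$ matrices. Ellipticity is reduced to a count of ranks. The extension
is obtained by subtracting a single scalar Newton potential, and its proof uses
only the first two operators of the complex.
\end{abstract}
\maketitle

\section{Introduction}

Several parts of complex analysis now have counterparts on the octonionic plane
$\OO^2$. Alesker \cite{Al} introduced the octonionic Hessian and the associated
plurisubharmonic functions. Alesker and Gordon \cite{AG} proved a Calabi--Yau
theorem and, with the help of computer algebra, a local
$\partial\bar\partial$-lemma. Wang \cite{W} developed the pluripotential theory,
and Ma, Wu and Zhu \cite{MWZ} studied the Dirichlet problem for the
Monge--Amp\`ere equation. Recently Shi and Wang \cite{SW} placed the Hessian in
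an elliptic complex and deduced a Hartogs--Bochner theorem. The purpose of this
note is to simplify the proofs of these last two results.

Write $\mathbf x=(x_1,x_2)\in\OO^2\cong\RR^{16}$, where
$x_k=\sum_{\alpha=0}^7x_k^\alpha e_\alpha$ in the standard basis of $\OO$. The
left and right Dirac operators are
\[
\partial_{\bar k}F=\sum_\alpha e_\alpha\frac{\partial F}{\partial x_k^\alpha},
\qquad
F\overleftarrow{\partial_{\bar k}}
=\sum_\alpha \frac{\partial F}{\partial x_k^\alpha}e_\alpha ,
\]
and $\partial_k$, $\overleftarrow{\partial_k}$ are defined in the same way with
$\bar e_\alpha$ in place of $e_\alpha$. Let $\Delta_k$ be the Laplacian in $x_k$,
let $\Delta=\Delta_1+\Delta_2$, and let $\HH$ be the $10$-dimensional space of
Hermitian $2\times2$ octonionic matrices. For functions $f$, $u$, $v$ with values
in $\RR$, $\HH$, $\OO^2$ respectively, and for $\{i,k\}=\{1,2\}$, put
\begin{equation}\label{ops}
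\begin{aligned}
\D_0f&=\begin{pmatrix}\Delta_1f&\partial_{\bar1}\partial_2f\\
\partial_{\bar2}\partial_1f&\Delta_2f\end{pmatrix},\qquad
(\D_1u)_i=u_{ik}\overleftarrow{\partial_{\bar k}}-\partial_{\bar i}u_{kk},\\
(\D_2v)_i&=(\partial_{\bar i}\partial_k)v_k
-(\partial_{\bar i}\bar v_k)\overleftarrow{\partial_{\bar k}}
+2\big({\rm Im}(v_i\overleftarrow{\partial_i})\big)
\overleftarrow{\partial_{\bar i}} .
\end{aligned}
\end{equation}
The brackets indicate the order of the octonionic multiplications. With the
formal adjoints $\D_3=\D_1^*$ and $\D_4=\D_0^*$, these operators make up the
\emph{octonionic Hessian complex} of \cite{SW},
\begin{equation}\label{complex}
\begin{aligned}
0\to\Gamma(\RR)\xrightarrow{\D_0}\Gamma(\HH)&\xrightarrow{\D_1}\Gamma(\OO^2)
\xrightarrow{\D_2}\Gamma(\OO^2)\\
&\xrightarrow{\D_3}\Gamma(\HH)\xrightarrow{\D_4}\Gamma(\RR)\to0,
\end{aligned}
\end{equation}
where $\Gamma(V)$ denotes the smooth $V$-valued functions on a domain in $\OO^2$.

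\begin{thm}[{\cite[Theorem 1.1]{SW}}]\label{elliptic}
The sequence \eqref{complex} is an elliptic complex: $\D_{j+1}\D_j=0$ for
$j=0,\dots,3$, and the symbol sequence is exact at every
$\xi\in\OO^2\setminus\{0\}$.
\end{thm}

In \cite{SW} the four compositions are computed separately, using the Moufang
identities, and preimages are then constructed case by case. We observe instead
that, for $|\xi|=1$, the symbol of $\D_2$ is twice an orthogonal projection of
rank $7$. The five symbols have ranks $1,9,7,9,1$, and this forces exactness.

The equation $\D_0g=u$ can be solved without Theorem \ref{elliptic}. Let
$N(\mathbf x)=-c|\mathbf x|^{-14}$ be the fundamental solution of $\Delta$ on
$\RR^{16}$, and let $\tr u=u_{11}+u_{22}$. The following is an explicit form of
the compactly supported $\partial\bar\partial$-lemma in \cite[Theorem 1.2]{SW}.
The other assertions of that theorem are discussed in Remark \ref{other}.

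\begin{thm}\label{solve}
Let $u:\OO^2\to\HH$ be bounded, measurable and compactly supported, with
$\D_1u=0$ as a distribution. Then $g=N*\tr u$ is of class $C^1$, satisfies
$\D_0g=u$ as a distribution, and vanishes on the unbounded component of
$\OO^2\setminus\supp u$.
\end{thm}

A real function $F$ is \emph{octonionic pluriharmonic} (OPH) if $\D_0F=0$. Taking
the trace shows that such a function is harmonic. In $\mathbb C^n$, boundary
values of pluriharmonic functions were characterized by Bedford--Federbush
\cite{BF} and Andreotti--Nacinovich \cite{AN}. For the octonionic version, let
$\Omega=\{\rho<0\}$ be a bounded domain with smooth defining function $\rho$, and
regard its outer unit normal $\nu$ as a column in $\OO^2$. A smooth \emph{Cauchy
datum} is a real function $f\in C^\infty(\overline\Omega)$ taken modulo
$\rho^2C^\infty(\overline\Omega)$. In \cite{SW} it is recorded as a pair
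$(u_0,u_1)$, with $f=u_0+\rho u_1$. It is \emph{tangentially OPH} if
\begin{equation}\label{tang}
\D_0f\in\RR\,\nu\nu^*\quad\text{at every point of }\partial\Omega,
\end{equation}
where $\nu\nu^*=(\nu_i\bar\nu_k)$. This is the equation
$\mathscr D_0(u_0,u_1)=0$ of \cite{SW}; see Section 4.

\begin{thm}[{\cite[Theorem 1.3]{SW}}]\label{HB}
Let $\Omega\subset\OO^2$ be a bounded domain with smooth boundary, and assume
that $\OO^2\setminus\overline\Omega$ is connected. For every smooth tangentially
OPH datum $f$ there is a function $F\in C^\infty(\overline\Omega)$ which is OPH in
$\Omega$ and satisfies $F\equiv f\pmod{\rho^2}$.
\end{thm}

We show that, with $\chi$ the characteristic function of $\Omega$, the extension
is
\begin{equation}\label{formula}
F=f-N*(\chi\Delta f).
\end{equation}
The proof in \cite{SW}, the only earlier one we know, passes through the
ellipticity of the complex, the inversion of fourth order Hodge Laplacians,
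Calder\'on--Zygmund theory, and a Whitney extension making $\D_0f$ flat on the
boundary. None of these is needed here.

Several ideas are borrowed. Solving a $\partial\bar\partial$-equation through the
Poisson equation for the trace goes back to Lelong \cite{L}; see also
Mok--Siu--Yau \cite{MSY}. Deducing extension from a compactly supported solution
is the method of Ehrenpreis \cite{E}, and our argument for the support is the
usual one, as in \cite[\S2.3]{H} and \cite{SW}. The matrix algebra of Section 2.1
and the identity \eqref{three} are standard; see Baez--Huerta \cite{BH}, and also
\cite[\S2]{MWZ}. Finally, the dimensions $1,10,16,16,10,1$ in \eqref{complex}
are those of the chain of relations among the ten pure spinor quadrics
\cite{C,BN}, and the middle relation of that chain suggested our formula for the
symbol of $\D_2$. All the matrix identities that we use are proved below.

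Section 2 fixes the algebra and computes the symbols. Section 3 contains the key
identity and the proof of Theorem \ref{elliptic}. Section 4 interprets the
boundary condition. Theorems \ref{solve} and \ref{HB} are proved in Section 5.

\section{Preliminaries}

\subsection{Octonions and Hermitian matrices}
Let $\langle x,y\rangle={\rm Re}(x\bar y)$ on $\OO$. Besides
$\overline{xy}=\bar y\bar x$ and $|xy|=|x||y|$, we use only the basic rules
\cite[Chapter 1]{SV}
\begin{gather}
\bar x(xy)=|x|^2y=(yx)\bar x,\label{cancel}\\
\langle xy,z\rangle=\langle y,\bar xz\rangle.\label{adj}
\end{gather}
Polarizing $(x\bar y)y=|y|^2x$ in $y$ gives
\begin{equation}\label{polar}
(x\bar y)z+(x\bar z)y=2\langle y,z\rangle x.
\end{equation}
The inner products on $\OO^2$ and $\HH$ are the sums of the inner products of all
entries. For columns $v,\xi\in\OO^2$ we write $v\xi^*$ for the matrix
$(v_i\bar\xi_k)$.

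We write an element of $\HH$ and its trace reversal as
\[
u=\begin{pmatrix}a&q\\ \bar q&b\end{pmatrix},\qquad
\tilde u=u-(\tr u)I=\begin{pmatrix}-b&q\\ \bar q&-a\end{pmatrix},
\]
with $a,b\in\RR$ and $q\in\OO$. Let $L_u$ be the real linear map $v\mapsto uv$ of
$\OO^2$. It has trace $8\tr u$, and it is symmetric by \eqref{adj}. Multiplying
block matrices and using \eqref{cancel}, we get
\begin{equation}\label{CH}
L_uL_{\tilde u}=(|q|^2-ab)\,{\rm Id}.
\end{equation}
By polarization,
\begin{equation}\label{cliff}
L_wL_{\tilde u}+L_uL_{\tilde w}\in\RR\,{\rm Id}
\qquad\text{for all }u,w\in\HH.
\end{equation}

\subsection{The symbols}
In real bases, each $\D_j$ is a matrix of homogeneous differential operators with
constant real coefficients. Let $\sigma_j=\sigma_j(\xi)$ be the real linear map
obtained by substituting $\xi_k^\alpha$ for $\partial/\partial x_k^\alpha$. Thus
$\partial_{\bar k}$ becomes $\xi_k$ and $\partial_k$ becomes $\bar\xi_k$.
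Polynomial identities between symbols are equivalent to the corresponding
identities between operators acting on distributions. The Fourier symbol used in
\cite{SW} is the complexification of $\sigma_j$ times a power of $\sqrt{-1}$,
which makes no difference to exactness.

\begin{lem}\label{symbols}
Let $p=\xi\xi^*$, and let $T$ denote the transpose. Then
\begin{gather*}
\sigma_0f=fp,\qquad \sigma_1u=L_{\tilde u}\xi,\qquad
\sigma_2v=2\big(L_pv-\langle\xi,v\rangle\xi\big),\\
\sigma_3=-\sigma_1^T,\qquad\sigma_4=\sigma_0^T .
\end{gather*}
\end{lem}

\begin{proof}
All the formulas except the third restate the definitions. For the third, note
that
$2\,{\rm Im}(v_i\bar\xi_i)\,\xi_i=|\xi_i|^2v_i-(\xi_i\bar v_i)\xi_i$
by \eqref{cancel}. Hence \eqref{ops} and \eqref{polar} give
\[
(\sigma_2v)_i
=\sum_{k=1}^2\big[(\xi_i\bar\xi_k)v_k-(\xi_i\bar v_k)\xi_k\big]
=2\sum_{k=1}^2\big[(\xi_i\bar\xi_k)v_k-\langle\xi_k,v_k\rangle\xi_i\big].
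\qedhere
\]
\end{proof}

\section{The complex and its ellipticity}

\subsection{The key identity}
For $\{i,k\}=\{1,2\}$, the $i$-th entry of $\sigma_1(\xi\xi^*)$ is
$(\xi_i\bar\xi_k)\xi_k-|\xi_k|^2\xi_i=0$. Thus
\begin{equation}\label{three}
\sigma_1(\xi\xi^*)=0,\qquad\text{that is,}\qquad \D_1\D_0=0.
\end{equation}

\begin{lem}\label{key}
Let $\xi\in\OO^2$, $u\in\HH$ and $v=\sigma_1(\xi)u$. Then
\begin{equation}\label{keyid}
v\xi^*+\xi v^*-\langle v,\xi\rangle I=|\xi|^2u-(\tr u)\,\xi\xi^* .
\end{equation}
\end{lem}

\begin{proof}
Both sides are Hermitian with trace zero, so it suffices to compare their first
rows. We have $v_1=q\xi_2-b\xi_1$ and $v_2=\bar q\xi_1-a\xi_2$. By \eqref{adj},
the $(1,1)$ entry on the left is
\[
\langle v_1,\xi_1\rangle-\langle v_2,\xi_2\rangle
=a|\xi_2|^2-b|\xi_1|^2=|\xi|^2a-(a+b)|\xi_1|^2 .
\]
By \eqref{cancel}, the $(1,2)$ entry on the left is
\[
(q\xi_2-b\xi_1)\bar\xi_2+\xi_1(\bar\xi_1q-a\bar\xi_2)
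=|\xi|^2q-(a+b)\xi_1\bar\xi_2 .\qedhere
\]
\end{proof}

\begin{cor}\label{conseq}
{\rm(1)} For $\xi\neq0$, we have $\ker\sigma_1(\xi)=\RR\,\xi\xi^*$.

{\rm(2)} If an $\HH$-valued distribution $u$ satisfies $\D_1u=0$, then
$\Delta u=\D_0(\tr u)$.
\end{cor}

\begin{proof}
Part (1) follows from \eqref{three} and from \eqref{keyid} with $v=0$. The left
side of \eqref{keyid} is bilinear in $(\xi,v)$, so it is the symbol of a first
order operator $\mathcal A$ applied to $v$. Hence
$\mathcal A\D_1u=\Delta u-\D_0(\tr u)$ for every $u$, which gives (2).
\end{proof}

Part (2) can also be deduced from the local $\partial\bar\partial$-lemma of
\cite{AG}. The point of Lemma \ref{key} is that it gives (2) directly, so that
the deduction can be reversed.

\subsection{Ellipticity}

\begin{proof}[Proof of Theorem \ref{elliptic}]
By homogeneity we may assume $|\xi|=1$. Put $p=\xi\xi^*$ and $P=L_p$, so that
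$\tr p=1$ and $L_{\tilde p}=P-{\rm Id}$. Then \eqref{CH} gives $P^2=P$, and
\eqref{three} gives $P\xi=\xi$. Since $P$ is symmetric with trace $8$, it is the
orthogonal projection onto an $8$-dimensional subspace containing $\xi$. Let $W$
be the orthogonal complement of $\xi$ in that subspace. By Lemma \ref{symbols},
$\frac12\sigma_2$ is the orthogonal projection onto $W$. In particular $\sigma_2$
is symmetric of rank $7$.

As $L_{\tilde p}\xi=0$, \eqref{cliff} shows that for every $u\in\HH$
\[
P\sigma_1u=(L_pL_{\tilde u}+L_uL_{\tilde p})\xi\in\RR\xi .
\]
So $\sigma_1u$ is orthogonal to $W$, that is, $\sigma_2\sigma_1=0$. We also have
$\sigma_1\sigma_0=0$ by \eqref{three}. Transposing these two relations gives
$\sigma_3\sigma_2=0$ and $\sigma_4\sigma_3=0$. Therefore \eqref{complex} is a
complex.

Clearly $\sigma_0$ has rank $1$, and $\sigma_1$ has rank $9$ by Corollary
\ref{conseq}(1). Transposition preserves rank, so $\sigma_0,\dots,\sigma_4$ have
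ranks $1,9,7,9,1$. At the six spaces of the sequence, the incoming and outgoing
ranks therefore add up to
\[
0+1,\quad 1+9,\quad 9+7,\quad 7+9,\quad 9+1,\quad 1+0 .
\]
These are the dimensions of the spaces, so the symbol sequence is exact.
\end{proof}

\section{The boundary condition}

Following \cite{AN,SW}, a function $u\in C^\infty(\overline\Omega,\HH)$ is said to
have \emph{zero Cauchy data} for $\D_1$ if
$\int_\Omega\langle\D_1u,\psi\rangle=\int_\Omega\langle u,\D_1^*\psi\rangle$ for
all $\psi\in C_c^\infty(\OO^2,\OO^2)$. In other words,
$\D_1(\chi u)=\chi\D_1u$ as distributions on $\OO^2$, where multiplication by
$\chi$ means extension by zero.

\begin{prop}\label{cauchy}
We have $\D_1(\chi u)=\chi\D_1u$ if and only if $u\in\RR\,\nu\nu^*$ at every
point of $\partial\Omega$.
\end{prop}

\begin{proof}
By the divergence theorem $\nabla\chi=-\nu\,dS$, where $dS$ is the surface
measure of $\partial\Omega$. Since $\D_1$ has order one,
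\[
\D_1(\chi u)=\chi\D_1u-\sigma_1(\nu)u\,dS .
\]
Now apply Corollary \ref{conseq}(1).
\end{proof}

The tangential operator $\mathscr D_0$ of \cite[\S4.3]{SW} sends a Cauchy datum
$f$ to the class of $\D_0f$ modulo functions with zero Cauchy data. By
Proposition \ref{cauchy}, its vanishing is exactly \eqref{tang}. We shall not
need its expression in coordinates. Note that
$\D_0(\rho^2h)=2h|\nabla\rho|^2\nu\nu^*$ on $\partial\Omega$. So \eqref{tang}
depends only on $f$ modulo $\rho^2$, and it is necessary for the conclusion of
Theorem \ref{HB}.

\section{The non-homogeneous equation and the extension theorem}

\subsection{Solution by the Newton potential}

\begin{proof}[Proof of Theorem \ref{solve}]
The functions $N$ and $\nabla N$ are locally integrable, and $\tr u$ is bounded
with compact support. So $g=N*\tr u$ is of class $C^1$. Like $N$, it tends to $0$
at infinity. By Corollary \ref{conseq}(2),
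\[
\D_0g=N*\D_0(\tr u)=N*\Delta u=u .
\]
In particular, outside $\supp u$ the function $g$ is harmonic, hence real
analytic, and satisfies $\Delta_2g=0$. Choose $R$ with
$\supp u\subset\{|\mathbf x|\le R\}$. For $|x_1|>R$, the function $g(x_1,\cdot)$
is harmonic on all of $\RR^8$ and tends to $0$ at infinity, so it is zero by the
maximum principle. Thus $g$ vanishes on a nonempty open subset of the unbounded
component of $\OO^2\setminus\supp u$. By analyticity it vanishes on the whole
component.
\end{proof}

\subsection{Hartogs--Bochner extension}
We use the classical boundary regularity of harmonic functions
\cite[Theorem 6.19]{GT}: if $\Omega$ is bounded with smooth boundary, and
$F\in C(\overline\Omega)$ is harmonic in $\Omega$ with smooth boundary values,
then $F\in C^\infty(\overline\Omega)$. Remark \ref{reg} gives a direct proof in
the case needed.

\begin{proof}[Proof of Theorem \ref{HB}]
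The function $u=\chi\D_0f$ is bounded and supported in $\overline\Omega$. By
\eqref{tang}, Proposition \ref{cauchy} and \eqref{three},
\[
\D_1u=\chi\D_1\D_0f=0 .
\]
So Theorem \ref{solve} applies: $g=N*(\chi\Delta f)$ belongs to $C^1(\OO^2)$ and
$\D_0g=\chi\D_0f$. Moreover $g=0$ on $\OO^2\setminus\overline\Omega$, because
this set is connected, unbounded and disjoint from $\supp u$. By continuity, $g$
and $\nabla g$ vanish on $\partial\Omega$.

Put $F=f-g$ on $\overline\Omega$. Then $\D_0F=0$ in $\Omega$. In particular $F$ is
harmonic, and it has the smooth boundary values $f|_{\partial\Omega}$, so
$F\in C^\infty(\overline\Omega)$. Finally $f-F=g$ is smooth on $\overline\Omega$
and vanishes on $\partial\Omega$ together with its gradient. By Taylor's formula
it lies in $\rho^2C^\infty(\overline\Omega)$.
\end{proof}

\begin{rem}\label{reg}
The smoothness of $g$ on $\overline\Omega$ can be seen without \cite{GT}. For
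smooth $h$ and $k\ge0$,
\[
\Delta(\rho^{k+2}h)\equiv(k+2)(k+1)|\nabla\rho|^2\rho^kh\pmod{\rho^{k+1}} .
\]
As $\nabla\rho\ne0$ on $\partial\Omega$, induction on $k$ gives
$w_k\in\rho^2C^\infty(\overline\Omega)$ with
$\Delta(f-w_k)\in\rho^{k+1}C^\infty(\overline\Omega)$. Then
$\chi\Delta(f-w_k)\in C_c^k(\OO^2)$ and $\Delta(\chi w_k)=\chi\Delta w_k$. Hence
$g-\chi w_k=N*(\chi\Delta(f-w_k))$ is of class $C^k$, and
$g|_{\overline\Omega}\in C^k(\overline\Omega)$ for every $k$.
\end{rem}

\begin{rem}\label{other}
Theorem 1.2 of \cite{SW} is stated for all the equations $\D_jf=u$ with
$\D_{j+1}u=0$, where $0\le j\le4$ and $\D_5=0$. Only the part contained in our
Theorem \ref{solve} enters the extension theorem, and the general statement needs
two corrections.

First, it asserts that $u\in L^2$ has a solution $f\in W^{1,2}(\OO^2)$. To see
that this fails, choose a real vector $e$ with $\sigma_j(\cdot)e\not\equiv0$. Let
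$\hat\phi(\xi)=|\xi|^{-8}e$ for $|\xi|<1$ and $\hat\phi=0$ elsewhere, and put
$u=\D_j\phi\in L^2$. A solution $f\in L^2$ would give
$\sigma_j(\xi/|\xi|)\hat\phi=\sigma_j(\xi/|\xi|)\hat f\in L^2$, which is
impossible because $\int_0^1r^{-16}r^{15}\,dr=\infty$.

What is true is that there is a solution in $W^{m,2}_{\rm loc}$ whose derivatives
of order $m$ lie in $L^2$, where $m\le2$ is the order of $\D_j$. Indeed,
$\sigma_j$ has constant rank off the origin, so its Moore--Penrose inverse
$\sigma_j^+$ is continuous there, and it is homogeneous of degree $-m$. Put
$\hat f=(\sqrt{-1})^{-m}\sigma_j^+\hat u$. Then $|\xi|^m\hat f\in L^2$, and
$\hat f$ is integrable near $0$ by the Cauchy--Schwarz inequality. Theorem
\ref{elliptic} gives $\D_jf=u$.

Second, it asserts that compactly supported data have compactly supported
solutions. This fails for $j=4$, since such a solution forces $\int u=0$. We make
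no claim about supports for $j=1,2,3$.
\end{rem}

\end{document}
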